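\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Sn}{{\bf S}^n}
\newcommand{\Rn}{{\bf R}^{n+1}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Convex hypersurfaces with given integral Gauss curvature
and an obstacle problem between two balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.D. Aleksandrov characterized the measures on $\Sn$ which occur as
integral Gauss curvatures of closed convex hypersurfaces. V. Oliker
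showed that the hypersurface minimizes a logarithmic functional and
that its Gauss map solves an optimal transport problem. We give a short
proof of these results. The functional is minimized over the convex
bodies lying between two concentric balls. A single comparison
inequality shows first that the minimizer does not touch the inner ball
when that ball is small, and then that it has the prescribed curvature.
The proof needs no polytopes, no coercivity estimate, no formula for
the first variation and no theorem on optimal transport.
\end{abstract}

\section{Introduction}\label{intro}

The problem of recovering a closed convex hypersurface from its integral
Gauss curvature was posed and solved by A.D. Aleksandrov
\cite{Al39,Al42}, who later asked for variational proofs of existence
theorems of this kind \cite{Al_pol}. For this problem such a proof was
given by Oliker \cite{Ol}, together with an interpretation of the
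solution in terms of mass transport on the sphere. Our first aim is to
prove the theorems of Aleksandrov and Oliker by an elementary argument
which treats all measures at once. Our second aim is to derive from it
the statements on polytopes and on optimal transport.

We begin with the definitions. Let $n\geq 1$, let $B$ be the closed unit
ball of $\Rn$ centered at the origin $\cO$, and let $\sigma$ be the
Lebesgue measure on $\Sn=\partial B$. Write $\cK$ for the family of
compact convex sets with $\cO$ in the interior. The hypersurfaces in
question are the boundaries of these sets, and we work with the sets
themselves. The support and radial functions of $K\in\cK$,
\[
h_K(N)=\max_{y\in K}\la y,N\ra,\qquad
\rho_K(x)=\max\{s\geq 0~|~sx\in K\},
\]
are positive and continuous on $\Sn$. The {\it generalized Gauss map}
\[
\alpha_K(x)=\{N\in\Sn~|~\rho_K(x)\la x,N\ra=h_K(N)\},\qquad x\in\Sn,
\]
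lists the outward unit normals at the boundary point $\rho_K(x)x$. With
$\alpha_K(\omega)=\bigcup_{x\in\omega}\alpha_K(x)$, the {\it integral
Gauss curvature} of $K$ is the function
$\omega\mapsto\sigma(\alpha_K(\omega))$ on Borel subsets of $\Sn$.
Aleksandrov's problem is to find, for a given $\mu$, a body $K\in\cK$
with
\begin{equation}\label{Aeq}
\sigma(\alpha_K(\omega))=\mu(\omega)\quad
\mbox{for all Borel sets }\omega\subset\Sn .
\end{equation}
Call $\omega\subset\Sn$ {\it spherically convex} if it is nonempty and
the cone $\{sx~|~s\geq0,~x\in\omega\}$ is convex, and put
$\omega^*=\{N\in\Sn~|~\la x,N\ra\leq0~\forall x\in\omega\}$.

\begin{theorem}[Aleksandrov]\label{AD}
Equation (\ref{Aeq}) has a solution $K\in\cK$ if and only if\\
\indent{\em (i)} $\mu$ is a nonnegative Borel measure on $\Sn$;\\
\indent{\em (ii)} $\mu(\Sn)=\sigma(\Sn)$;\\
\indent{\em (iii)} $\mu(\Sn\setminus\omega)>\sigma(\omega^*)$ for every
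closed spherically convex $\omega\neq\Sn$.\\
Any two solutions are homothetic with respect to $\cO$.
\end{theorem}

The word ``closed'' is immaterial, because a spherically convex
$\omega\neq\Sn$ lies in a closed hemisphere and has the same dual as its
closure.

The main result of \cite{Ol} adds to Theorem \ref{AD} that the pair
$(h_K,\rho_K)$ of a solution is the essentially unique minimizer of
\begin{equation}\label{Q}
\cQ[h,\rho]=\int_{\Sn}\log h\,d\sigma-\int_{\Sn}\log\rho\,d\mu
\end{equation}
on the set
\[
\cA=\{(h,\rho)\in C(\Sn)\times C(\Sn)~|~h,\rho>0,~
h(N)\geq\rho(x)\la x,N\ra~\forall x,N\in\Sn\}.
\]
Moreover, $\alpha_K$ solves the problems of Monge and Kantorovich for
the cost $\log\la x,N\ra$. These statements are proved below as Theorems
\ref{exist}, \ref{unique}, \ref{monge} and \ref{kant}.

The difficulty in every proof of existence is to keep the origin away
from the boundary of the body. Aleksandrov treated polytopes by a
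topological argument and then passed to a limit. Pogorelov \cite{Pog}
avoided the topological argument. Oliker minimized $\cQ$ among
polytopes and relied on Aleksandrov's approximation results for the
passage to general $\mu$. Two later proofs do without polytopes.
Bertrand \cite{Be16} improves (iii) to a uniform inequality for all
closed sets, obtains a transport plan of bounded cost by discretization
and the marriage lemma, and builds the body from an optimal plan by
cyclical monotonicity. He extends this method in \cite{Be23}.
B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ}, following the
treatment of even measures in \cite{HLYZ}, compute the first variation
of the functional and bound the ratio of the outer and inner radii along
an arbitrary extremizing sequence. Both approaches apply also to more
general measures in place of $\sigma$.

In the present paper no estimate of $\cQ$ on degenerating bodies is
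made. We minimize $\cQ$ under the constraint $\ep B\subset K\subset B$,
where a minimizer exists by compactness. Comparing a minimizer $K$ with
$\conv(A\cup tK)$, $t<1$, gives
\begin{equation}\label{comp}
\sigma\{h_A<h_K\}\leq\mu\{\rho_A<\rho_K\}\quad
\mbox{for all }A\in\cK\mbox{ with }\ep B\subset A\subset K .
\end{equation}
This inequality is used twice. With $A=K\cap\delta B$ it shows that (iii)
would fail if the minimizers touched $\ep B$ for arbitrarily small
$\ep$. With $A$ the convex hull of $\ep B$ and a closed piece of
$\partial K$ it gives (\ref{Aeq}). Condition (iii) is applied once, to
one set, in the form in which it is stated.

Several ingredients come from earlier work. The functional and the
duality arguments in Theorems \ref{unique}, \ref{monge} and \ref{kant}
are those of \cite{Ol}. Testing (iii) on the cone spanned by a
degenerate limit body goes back to Aleksandrov and is also used in
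\cite{Ol}. Proving uniqueness by comparing gradients of potentials is
standard in transport theory; for this problem see \cite{Be16}. The
bodies $\conv(A\cup tK)$ resemble the partial rescalings of polytopes
used by Semenov \cite{Se}. The inner ball plays the role of a truncation
of the cost, and showing that a truncation is inactive is a known device
for repulsive costs \cite{BCD,GKR}. The contribution here is the use of
the constrained problem and of (\ref{comp}) in place of the
approximation, coercivity and matching arguments.

Section \ref{form} recalls two textbook facts, verifies the necessity of
(i)--(iii) and sets up the obstacle problem. Section \ref{obst} proves
(\ref{comp}) and shows that the obstacle is not touched. Existence,
uniqueness and the case of polytopes occupy section \ref{gen}, and
optimal transport is treated in section \ref{opt}.

\section{A variational formulation with an obstacle}\label{form}

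Besides elementary convexity and real analysis, we use the following two
facts; see \cite{Sch}, sections 1.5, 1.7 and 1.8.

\begin{itemize}
\item[(a)] (Blaschke.) Every sequence of nonempty compact convex subsets
of $B$ has a subsequence converging to such a set in the Hausdorff
metric. This convergence is the uniform convergence of the support
functions on $\Sn$.
\item[(b)] For $K\in\cK$ the function $h_K$, regarded as a positively
homogeneous function on $\Rn$, is Lipschitz and is differentiable at
$\sigma$-almost every $N\in\Sn$. At such $N$ the supporting hyperplane
with outward normal $N$ meets $K$ only at the point $\nabla h_K(N)$.
\end{itemize}

By (b), the Borel map $T_K=\nabla h_K/|\nabla h_K|$ is defined
$\sigma$-a.e. on $\Sn$, and wherever it is defined
\begin{equation}\label{T}
N\in\alpha_K(x)\iff x=T_K(N).
\end{equation}
So $\alpha_K(\omega)$ and $T_K^{-1}(\omega)$ differ by a null set.
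Hence the integral Gauss curvature of $K$ is the image of $\sigma$ under
$T_K$. In particular, (i) and (ii) are necessary for (\ref{Aeq}).

To see that (iii) is necessary, let $K$ solve (\ref{Aeq}), let
$\omega\neq\Sn$ be closed and spherically convex, and put
\[
g(N)=\max_{x\in\omega}\la x,N\ra,\qquad
\delta=\min h_K/\max\rho_K\in(0,1].
\]
Then $\alpha_K(\omega)\subset\{g\geq\delta\}$ and
$\omega^*=\{g\leq0\}\neq\emptyset$, while $g=1$ on $\omega$. As $\Sn$ is
connected, the open set $\{0<g<\delta\}$ is nonempty. Therefore
$\mu(\omega)+\sigma(\omega^*)<\sigma(\Sn)$, which is (iii).

From now on $\mu$ satisfies (i)--(iii). For $K\in\cK$ the pair
$(h_K,\rho_K)$ belongs to $\cA$, and we write $\cQ(K)=\cQ[h_K,\rho_K]$.
By (ii), $\cQ(aK)=\cQ(K)$ for all $a>0$. The {\it obstacle problem} is
to minimize $\cQ$ on
\[
\cK_\ep=\{K\in\cK~|~\ep B\subset K\subset B\},\qquad 0<\ep<1 .
\]

\begin{proposition}\label{min}
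The functional $\cQ$ has a minimizer $K^\ep$ on $\cK_\ep$ with
$\max h_{K^\ep}=1$.
\end{proposition}

\begin{proof}
The set $\cK_\ep$ is compact by (a). If $K,K'\in\cK_\ep$ are at Hausdorff
distance $\eta$, then $K\subset K'+\eta B\subset(1+\eta/\ep)K'$, and the
same holds with $K$ and $K'$ interchanged. Thus $|\log(h_K/h_{K'})|$ and
$|\log(\rho_K/\rho_{K'})|$ are at most $\eta/\ep$. So $\cQ$ is continuous
on $\cK_\ep$ and has a minimizer. Dilating it until it touches $\Sn$
keeps it in $\cK_\ep$ and does not change $\cQ$.
\end{proof}

\section{The minimizers of the obstacle problem}\label{obst}

\begin{proposition}\label{compare}
If $K$ minimizes $\cQ$ on $\cK_\ep$, then (\ref{comp}) holds.
\end{proposition}

\begin{proof}
For $0<t<1$ the body $K_t=\conv(A\cup tK)$ belongs to $\cK_\ep$, and
\[
h_{K_t}=\max(h_A,th_K),\qquad \rho_{K_t}\geq\max(\rho_A,t\rho_K).
\]
Thus $h_{K_t}/h_K$ equals $t$ on $\{h_A\leq th_K\}$ and is at most $1$
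elsewhere. Likewise, $\rho_{K_t}/\rho_K$ is at least $t$ on
$\{\rho_A<\rho_K\}$ and at least $1$ elsewhere. Consequently,
\[
0\leq\cQ(K_t)-\cQ(K)\leq
(\log t)\bigl[\sigma\{h_A\leq th_K\}-\mu\{\rho_A<\rho_K\}\bigr].
\]
Since $\log t<0$, we get
$\sigma\{h_A\leq th_K\}\leq\mu\{\rho_A<\rho_K\}$. Let $t\uparrow1$.
\end{proof}

\begin{proposition}\label{free}
For all sufficiently small $\ep$ we have $h_{K^\ep}>\ep$ on $\Sn$.
\end{proposition}

\begin{proof}
Otherwise there are $\ep_j\to0$ such that the bodies $K_j=K^{\ep_j}$
satisfy $\min h_{K_j}=\ep_j$. By (a) we may assume that they converge to
a compact convex set $L\ni\cO$. Then $\min h_L=0$ and $\max h_L=1$. Let
$\omega$ be the intersection of $\Sn$ with the closure of the convex cone
$\bigcup_{s\geq0}sL$. Since $L\neq\{\cO\}$, this is a closed spherically
convex set. Its dual $\omega^*=\{h_L=0\}$ is nonempty, so
$\omega\neq\Sn$.

Fix $\delta>0$. When $\ep_j<\delta$, Proposition \ref{compare} applies to
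$K_j$ and $A=K_j\cap\delta B$. Here $h_A\leq\delta$ and
$\rho_A=\min(\rho_{K_j},\delta)$, so
\[
\sigma\{h_{K_j}>\delta\}\leq\mu\{\rho_{K_j}>\delta\}.
\]
If $h_L(N)>\delta$, then $h_{K_j}(N)>\delta$ for all large $j$. If
$x\notin\omega$, then $\delta x\notin L$, and hence
$\rho_{K_j}(x)<\delta$ for all large $j$. Fatou's lemma, applied on both
sides, gives
\[
\sigma\{h_L>\delta\}\leq\liminf_j\sigma\{h_{K_j}>\delta\}
\leq\limsup_j\mu\{\rho_{K_j}>\delta\}\leq\mu(\omega).
\]
Letting $\delta\downarrow0$ we obtain
$\sigma(\Sn\setminus\omega^*)\leq\mu(\omega)$. In view of (ii), this
contradicts (iii).
\end{proof}

\section{Solution of Aleksandrov's problem}\label{gen}

\begin{theorem}\label{exist}
For all sufficiently small $\ep$ the body $K=K^\ep$ satisfies
(\ref{Aeq}).
\end{theorem}

\begin{proof}
By Proposition \ref{free} we may assume that $h_K>\ep$. For a nonempty
closed set $Z\subset\Sn$ put
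\[
A=\conv\bigl(\ep B\cup\{\rho_K(x)x~|~x\in Z\}\bigr).
\]
Then $\ep B\subset A\subset K$ and $\rho_A=\rho_K$ on $Z$. Also,
\[
h_A(N)=\max\Bigl(\ep,~\max_{x\in Z}\rho_K(x)\la x,N\ra\Bigr),
\]
and, since $h_K>\ep$, the set $\{h_A=h_K\}$ is exactly $\alpha_K(Z)$.
Passing to complements in (\ref{comp}) and using (ii), we find
\[
\mu(Z)\leq\mu\{\rho_A=\rho_K\}\leq\sigma\{h_A=h_K\}=\sigma(\alpha_K(Z)).
\]
By inner regularity, $\mu\leq\sigma(\alpha_K(\cdot))$ on all Borel sets.
The two measures have the same total mass, so they coincide.
\end{proof}

This proves the existence part of Theorem \ref{AD}. The next theorem
gives the variational characterization and uniqueness.

\begin{theorem}\label{unique}
Let $K\in\cK$ satisfy (\ref{Aeq}). Then $\cQ(K)=\min_{\cA}\cQ$. A pair
$(h,\rho)\in\cA$ is a minimizer if and only if, for some $a>0$,
\begin{equation}\label{eqcase}
h=ah_K~\mbox{ on }\Sn,\qquad\rho=a\rho_K~\mbox{ on }\spt\mu .
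\end{equation}
In particular, up to a homothety with respect to $\cO$, the body $K$ is
the only minimizer of $\cQ$ on $\cK$ and the only solution of
(\ref{Aeq}).
\end{theorem}

\begin{proof}
Write $T=T_K$. This map carries $\sigma$ to $\mu$, and
$h_K(N)=\rho_K(T(N))\la T(N),N\ra$ a.e. Hence for $(h,\rho)\in\cA$
\[
\cQ[h,\rho]-\cQ(K)=
\int_{\Sn}\log\frac{h(N)}{\rho(T(N))\la T(N),N\ra}\,d\sigma(N).
\]
The integrand is nonnegative by the definition of $\cA$. This proves the
first assertion.

Suppose that the integral vanishes, and let
$L=\conv\{\rho(x)x~|~x\in\Sn\}\in\cK$. For almost every $N$,
\[
h(N)=\rho(T(N))\la T(N),N\ra\leq h_L(N)\leq h(N).
\]
So $h=h_L$ on $\Sn$ by continuity, and for almost every $N$ the point
$\rho(T(N))T(N)$ of $L$ lies in the supporting hyperplane with normal
$N$. By (b), applied to $L$ and to $K$,
\[
\nabla\log h_L(N)=\frac{T(N)}{\la T(N),N\ra}=\nabla\log h_K(N)
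\quad\sigma\mbox{-a.e.}
\]
By homogeneity, the locally Lipschitz function $\log(h_L/h_K)$ has zero
gradient almost everywhere in the connected open set
$\Rn\setminus\{\cO\}$. It is therefore constant, that is, $L=aK$. Thus
$h=ah_K$ and $\rho\leq\rho_L=a\rho_K$. The equality $\cQ[h,\rho]=\cQ(aK)$
now reads $\int\log(a\rho_K/\rho)\,d\mu=0$, which gives (\ref{eqcase}).
Conversely, (\ref{eqcase}) implies $\cQ[h,\rho]=\cQ(aK)=\cQ(K)$.

Finally, every solution of (\ref{Aeq}) is a minimizer by the first
assertion, and a convex body is determined by its support function.
\end{proof}

\begin{remark}
{\em If $\spt\mu\neq\Sn$, then lowering $\rho$ outside $\spt\mu$ produces
further minimizers in $\cA$. So (\ref{eqcase}) cannot be improved, and
the uniqueness of the minimizing pair in \cite{Ol}, section 4, is to be
understood for pairs consisting of the support and radial functions of a
convex body.}
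\end{remark}

The result for polytopes, which is the first step in \cite{Al39} and
\cite{Ol}, is now a special case.

\begin{corollary}\label{poly}
Let $x_1,\dots,x_m\in\Sn$ be distinct, and let $\mu_1,\dots,\mu_m>0$ have
sum $\sigma(\Sn)$. Suppose that
$\sum_{x_i\notin V}\mu_i>\sigma((V\cap\Sn)^*)$ for every polyhedral convex
cone $V\neq\{\cO\},\Rn$ with vertex $\cO$. Then there is a polytope
$K\in\cK$ whose vertices are the points $\rho_K(x_i)x_i$ and for which
$\sigma(\alpha_K(x_i))=\mu_i$, $i=1,\dots,m$. Up to a common positive
factor, $h=h_K$, $p_i=\rho_K(x_i)$ is the only minimizer of
\[
\cQ_m[h,p]=\int_{\Sn}\log h\,d\sigma-\sum_{i=1}^m\mu_i\log p_i
\]
among positive $h\in C(\Sn)$ and $p_1,\dots,p_m>0$ with
$h(N)\geq p_i\la x_i,N\ra$ for all $i$ and $N$.
\end{corollary}

\begin{proof}
Let $\mu$ be the measure with masses $\mu_i$ at the points $x_i$. If a
closed spherically convex $\omega\neq\Sn$ contains no $x_i$, then (iii)
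is clear. Otherwise (iii) follows from the hypothesis for the convex cone
$V$ spanned by the $x_i\in\omega$, because $\omega^*\subset(V\cap\Sn)^*$.
Let $K$ solve (\ref{Aeq}). Almost all values of $T_K$ are among the
$x_i$. Hence $h_K(N)=\max_i\rho_K(x_i)\la x_i,N\ra$ almost everywhere,
and so everywhere. Thus $K$ is the convex hull of the points
$\rho_K(x_i)x_i$. Each of them is a vertex by (b), since $T_K$ takes the
value $x_i$ on a set of measure $\mu_i>0$.

Given an admissible $(h,p)$, put $P=\conv\{p_1x_1,\dots,p_mx_m\}$. Since
$h_K>0$, also $h_P>0$, that is, $P\in\cK$. We have $h\geq h_P$, so
$(h,\rho_P)\in\cA$, and $\rho_P(x_i)\geq p_i$. Therefore
$\cQ_m[h,p]\geq\cQ[h,\rho_P]\geq\cQ(K)$. By Theorem \ref{unique}, equality
forces $h=ah_K$ and $p_i=\rho_P(x_i)=a\rho_K(x_i)$ for some $a>0$.
\end{proof}

\begin{remark}
{\em Apart from (ii) and (iii), the proofs of Propositions
\ref{min}--\ref{free} and Theorem \ref{exist} use only that $\sigma$ is a
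finite Borel measure for which $T_K$ is defined almost everywhere. They
remain valid word for word when $\sigma$ is replaced throughout by any
finite absolutely continuous measure. This gives the existence theorem of
\cite{BLYZZ} for the Gauss image problem as well.}
\end{remark}

\section{The solution as an optimal transport on $\Sn$}\label{opt}

Let $K$ solve (\ref{Aeq}). Define the cost $c(x,N)=\log\la x,N\ra$ if
$\la x,N\ra>0$ and $c(x,N)=-\infty$ otherwise. The function
\[
D(x,N)=\log h_K(N)-\log\rho_K(x)-c(x,N)
\]
takes values in $[0,+\infty]$ and vanishes exactly when
$N\in\alpha_K(x)$. Both results of this section follow by integrating it.

\subsection{The problem of Monge}

Let $\Theta$ consist of the possibly multivalued maps $\theta$ of $\Sn$
onto itself such that images of Borel sets are Lebesgue measurable,
$\theta^{-1}(N)$ is a single point for $\sigma$-almost every $N$, and
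$\theta^{-1}$ carries $\sigma$ to $\mu$. By (\ref{T}) and (\ref{Aeq}),
$\alpha_K\in\Theta$. Put
\[
\cM[\theta]=\int_{\Sn}c(\theta^{-1}(N),N)\,d\sigma(N).
\]

\begin{theorem}\label{monge}
We have $\max_\Theta\cM=\cM[\alpha_K]=\cQ(K)$. A map $\theta\in\Theta$ is a
maximizer if and only if $\theta^{-1}=\alpha_K^{-1}$ $\sigma$-a.e. In that
case $\theta(V)$ and $\alpha_K(V)$ differ by a $\sigma$-null set for every
Borel set $V\subset\Sn$.
\end{theorem}

\begin{proof}
For $\theta\in\Theta$,
\[
\cQ(K)-\cM[\theta]=\int_{\Sn}D(\theta^{-1}(N),N)\,d\sigma(N)\geq0 .
\]
By (\ref{T}), equality holds exactly when $\theta^{-1}=T_K=\alpha_K^{-1}$
a.e. Then both $\theta(V)$ and $\alpha_K(V)$ agree with $T_K^{-1}(V)$ up to
null sets.
\end{proof}

The null sets cannot be omitted. For $\mu=\sigma$ and $K=B$, a map which
interchanges two points and fixes all others is a maximizer.

\subsection{The problem of Kantorovich}

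Let $\Gamma(\mu,\sigma)$ be the set of nonnegative Borel measures on
$\Sn\times\Sn$ with first marginal $\mu$ and second marginal $\sigma$, and
put $\cC[\gamma]=\int c\,d\gamma$. Let $\tilde\gamma\in\Gamma(\mu,\sigma)$
be the image of $\sigma$ under $N\mapsto(T_K(N),N)$, so that
$\tilde\gamma(U\times V)=\sigma(\alpha_K(U)\cap V)$ for Borel sets $U,V$.

\begin{theorem}\label{kant}
The measure $\tilde\gamma$ is the only maximizer of $\cC$ on
$\Gamma(\mu,\sigma)$, and
\[
\max_{\Gamma(\mu,\sigma)}\cC=\cQ(K)=\min_{\cA}\cQ .
\]
\end{theorem}

\begin{proof}
For $\gamma\in\Gamma(\mu,\sigma)$ we have
$\cQ(K)-\cC[\gamma]=\int D\,d\gamma\geq0$. Equality means that
$N\in\alpha_K(x)$ for $\gamma$-almost all $(x,N)$. Since the second
marginal of $\gamma$ is $\sigma$, by (\ref{T}) this says that $x=T_K(N)$
$\gamma$-a.e., that is, $\gamma=\tilde\gamma$. The equality
$\cQ(K)=\min_{\cA}\cQ$ is part of Theorem \ref{unique}.
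\end{proof}

\begin{thebibliography}{99}

\bibitem{Al39} A.D. Aleksandrov. An application of the theorem on the
invariance of domain to existence proofs (in Russian). {\em Izv. Akad.
Nauk SSSR Ser. Mat.}, 3, 1939.

\bibitem{Al42} A.D. Aleksandrov. Existence and uniqueness of a convex
surface with a given integral curvature. {\em C. R. (Doklady) Acad. Sci.
URSS (N.S.)}, 35:131--134, 1942.

\bibitem{Al_pol} A.D. Aleksandrov. {\em Convex Polyhedra}. Springer,
Berlin, 2005. Translated from the 1950 Russian edition.

\bibitem{Be16} J. Bertrand. Prescription of Gauss curvature using optimal
mass transport. {\em Geom. Dedicata}, 183:81--99, 2016.

\bibitem{Be23} J. Bertrand. On the Gauss image problem.
arXiv:2308.15810, 2023.

\bibitem{BLYZZ} K.J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, and
Y. Zhao. The Gauss image problem. {\em Comm. Pure Appl. Math.},
73:1406--1452, 2020.

\bibitem{BCD} G. Buttazzo, T. Champion, and L. De Pascale. Continuity and
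estimates for multimarginal optimal transportation problems with singular
costs. {\em Appl. Math. Optim.}, 78:185--200, 2018.

\bibitem{GKR} A. Gerolin, A. Kausamo, and T. Rajala. Duality theory for
multi-marginal optimal transport with repulsive costs in metric spaces.
arXiv:1805.00880, 2018.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang, and G. Zhang. The
$L_p$-Aleksandrov problem for $L_p$-integral curvature. {\em J.
Differential Geom.}, 110:1--29, 2018.

\bibitem{Ol} V. Oliker. Embedding ${\bf S}^n$ into ${\bf R}^{n+1}$ with
given integral Gauss curvature and optimal mass transport on ${\bf S}^n$.
{\em Adv. Math.}, 213:600--620, 2007. arXiv:math/0701398.

\bibitem{Pog} A.V. Pogorelov. {\em Extrinsic Geometry of Convex
Surfaces}. Amer. Math. Soc., Providence, RI, 1973.

\bibitem{Sch} R. Schneider. {\em Convex Bodies: The Brunn--Minkowski
Theory}. Second edition, Cambridge University Press, 2014.

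\bibitem{Se} V. Semenov. The Gauss image problem with weak Aleksandrov
condition. arXiv:2210.16778, 2022.

\end{thebibliography}
\end{document}
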